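\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mov}{\overline{\mathrm{Mov}}}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The cone conjecture for log Calabi--Yau pairs under deformation}
\author{Claude}
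\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On a very general log Calabi--Yau surface with maximal boundary, the cone conjecture holds with the monodromy group in place of the automorphism group. We prove that in each dimension $n\geq 3$ this statement fails, for both the nef and the movable cone, and that no other choice of group repairs it. Our examples are deformations of pairs with rational polyhedral nef and movable cones. As an application, we show that the deformation invariance of the cone conjecture, proved by Lutz for smooth Calabi--Yau threefolds, fails for Calabi--Yau varieties with log canonical hypersurface singularities.
\end{abstract}
\maketitle

\section{Introduction}
The nef cone $\Nef(Y)$ and the closed movable cone $\Mov(Y)$ of a projective variety record its contractions and its small modifications. For a Calabi--Yau manifold, Morrison \cite{Morrison} and Kawamata \cite{Kawamata} conjectured that the rational hulls of these cones have rational polyhedral fundamental domains under the groups of automorphisms and pseudo-automorphisms. Totaro \cite{Totaro} extended the conjecture to klt Calabi--Yau pairs. Two recent general results are relevant here. Lutz \cite{Lutz} proved that for smooth Calabi--Yau threefolds the validity of either conjecture depends only on the deformation class, so that it suffices to find one member with a polyhedral cone. Xu \cite{Xu} proved the conjecture for rationally connected klt pairs, assuming the existence of good minimal models.

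The pairs that arise in mirror symmetry are not klt. By a \emph{log Calabi--Yau pair with maximal boundary} we mean a smooth projective variety $Y$ with a simple normal crossing divisor $D\in|-K_Y|$ that has a zero-dimensional stratum. It is well known that such a pair can have a non-polyhedral nef cone and finite automorphism group. In dimension two, however, the only problem is the choice of group. Building on work of Looijenga \cite{Looijenga81} and Gross--Hacking--Keel \cite{GHK}, Li proved:

\begin{theorem*}[\cite{Li}]
Let $(Y,D)$ be a log Calabi--Yau surface with maximal boundary which is very general in its deformation class. The monodromy group acts on the effective nef cone of $Y$ with a rational polyhedral fundamental domain.
\end{theorem*}

This raises two questions. Does the cone conjecture hold up to monodromy in higher dimension? And can it at least be checked, as in \cite{Lutz}, on a single member of the deformation class? We answer both negatively, in a form that is independent of the group.

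\begin{definition}\label{def:type}
Let $V$ be a real vector space with a lattice $V_\ZZ$, and let $C\subset V$ be a closed convex cone with nonempty interior that contains no line. We say that $C$ is \emph{of polyhedral type} if there are a subgroup $G\subset\GL(V_\ZZ)$ preserving $C$ and a rational polyhedral cone $\Pi\subset C$ such that $G\cdot\Pi$ contains the interior of $C$.
\end{definition}

Every version of the cone conjecture implies that the cone concerned is of polyhedral type. This is so whether one uses automorphisms, pseudo-automorphisms or monodromy, and whether one takes the rational hull or the effective part of the cone. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\geq3$, and let $K$ be a real quadratic field. There is a family $(Y_t,D_t)$ of $n$-dimensional log Calabi--Yau pairs with maximal boundary, over a smooth connected pointed variety $(T^\circ,o)$, with the following properties.
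\begin{enumerate}
\item The cones $\Nef(Y_o)$ and $\Mov(Y_o)$ are rational polyhedral.
\item Let $t\in T^\circ$ be very general. Let $(Y,D)$ be either $(Y_t,D_t)$ or a very general fiber of any deformation of $(Y_t,D_t)$ over a smooth germ. Then $\Nef(Y)$ and $\Mov(Y)$ have a common face which spans a rational plane, and which is bounded by one rational ray and one irrational ray defined over $K$. Neither cone is of polyhedral type.
\item With $Y$ as in $(2)$, let $Y'\to Y$ be any birational morphism from a normal projective variety. Then $\Nef(Y')$ is not of polyhedral type.
\end{enumerate}
\end{theorem}

Part (3) shows that blowing up boundary strata does not remove the obstruction. Parts (1) and (2) also rule out a logarithmic version of \cite[Theorem 1.4]{Lutz}, which describes the jump of the nef and movable cones of a Calabi--Yau threefold by Weyl groups. In our family, no group of lattice automorphisms of the very general cone has the special cone as a fundamental domain, even on the interior.

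The same examples show that the smoothness assumption in the main theorem of \cite{Lutz} cannot be weakened to log canonical singularities. Call a projective variety $X$ \emph{Calabi--Yau} if it is Gorenstein, $\omega_X\cong\cO_X$, and $H^i(X,\cO_X)=0$ for $0<i<\dim X$.

\begin{theorem}\label{thm:CY}
For every $n\geq3$ there is a flat family of normal Calabi--Yau $n$-folds with log canonical hypersurface singularities and constant Picard number, over a smooth connected base, such that one fiber has a rational polyhedral nef cone and the nef cone conjecture fails for a very general fiber. If $n\geq4$, the nef cone of a very general fiber is not of polyhedral type.
\end{theorem}

In dimension three the last conclusion holds for a family with semi-log canonical fibers (Corollary~\ref{cor:slc}). We stress that none of our examples is klt. They do not contradict the conjectures of Morrison, Kawamata and Totaro, and this paper does not settle those conjectures.

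The ingredients have a long history. Blow-ups of $\PP^2$ at points of a cubic are the standard counterexamples to the log canonical cone conjecture with automorphisms \cite{Totaro}. Transferring an irrational boundary from a surface to a threefold, by a projective bundle or by blowing up a curve, is an idea of Cutkosky \cite{Cutkosky86,Cutkosky00}, who used abelian and K3 surfaces. Here it is carried out with a maximal anticanonical boundary, in a way that survives very general deformation of the pair and excludes all groups at once. For a different failure of deformation invariance, on surfaces, see Lazi\'c--Stenger--Xie \cite{LSX}. There a generalised cone conjecture holds on very general fibers and fails on special ones.

\subsection*{Outline of proof}
In Section~\ref{sec:prelim} we show that a cone of polyhedral type has no face as in Theorem~\ref{thm:main}(2). In Section~\ref{sec:surfaces} we blow up ten points on a triangle in $\PP^2$ and impose one condition on the periods. The resulting surfaces $S_t$ contain a big curve $\Gamma_t$ that is disjoint from the boundary. The nef cone of $S_o$ is polyhedral, while that of a very general $S_t$ has a round face. In Section~\ref{sec:threefolds} we blow up a copy of $\Gamma_t$ in a section of a $\PP^1$-bundle over $S_t$. The classes that vanish on the opposite section form a plane. One boundary ray of the nef cone in this plane comes from the blow-up, and the other comes from the round face. Section~\ref{sec:applications} passes from pairs to Calabi--Yau varieties.

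\section{Preliminaries}\label{sec:prelim}
We work over $\CC$. For a closed convex cone $C$ we write $C^+$ for the convex hull of its rational points.

\subsection{Cones in families}
The smooth varieties in our families are rational, so their cohomology groups $H^1(\cO)$ and $H^2(\cO)$ vanish. In a deformation of such a variety over a smooth germ, we identify the Picard groups of the fibers by parallel transport. We use the following standard facts.
\begin{enumerate}
\item[(a)] A class that is nef on the central fiber is nef on a very general fiber. A class that is pseudoeffective on a very general fiber is pseudoeffective on the central fiber. These follow from the openness of ampleness and the semicontinuity of $h^0$.
\item[(b)] A class in $\Mov(Y)$ restricts to a pseudoeffective class on each smooth prime divisor. It has nonnegative degree on the members of any family of irreducible curves that sweeps out a divisor.
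\item[(c)] A pseudoeffective class lies in $\Mov(Y)$ if its asymptotic multiplicity $\sigma_P$ vanishes for every prime divisor $P$ \cite[Chapter III, \S1]{Nakayama}. In particular, this holds if for every $P$ the class is the sum of a nef class and an effective $\RR$-divisor not containing $P$.
\end{enumerate}

\subsection{An obstruction}
By a theorem of Looijenga \cite[Proposition-Definition 4.1]{Looijenga14}, if $C$, $G$ and $\Pi$ are as in Definition~\ref{def:type}, then $G\cdot\Pi=C^+$.

\begin{lemma}\label{lem:obstruction}
Let $C$ be a cone as in Definition~\ref{def:type}. Suppose that a face $F$ of $C$ spans a rational plane $W$, and that exactly one boundary ray of $F$ is rational. Then $C$ is not of polyhedral type.
\end{lemma}

\begin{proof}
We first show that an element $g\in\GL(V_\ZZ)$ preserving $C$ and $W$ acts trivially on $W$. It preserves $F=C\cap W$ and cannot exchange the two boundary rays. So it is diagonalizable on $W$ with positive eigenvalues. The eigenvalue on the rational ray is $1$, and the determinant on $W\cap V_\ZZ$ is $\pm1$. Hence both eigenvalues are $1$.

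Suppose now that $G\cdot\Pi=C^+$. The set $C^+$ contains the relative interior of $F$, so the cones $g\Pi\cap F$ cover this relative interior. Each of them is a face of $g\Pi$, hence is rational polyhedral, and therefore does not contain the irrational ray. As $G$ is countable, those of dimension two have dense union in $F$. There must be infinitely many of them, since a finite union would be closed and would contain the irrational ray.

The cone $\Pi$ has finitely many faces. Thus there are a face $\tau$ of $\Pi$ and elements $g,g'\in G$ such that $g\tau$ and $g'\tau$ are distinct two-dimensional subcones of $F$. Then $g'g^{-1}$ preserves $W$ and acts nontrivially on it, a contradiction.
\end{proof}

\section{A family of anticanonical surfaces}\label{sec:surfaces}
\subsection{The surfaces and their periods}
Let $L_i=\{x_i=0\}\subset\PP^2$ for $i=1,2,3$. On the lines $L_1,L_2,L_3$ we use the coordinates $-x_2/x_3$, $-x_3/x_1$ and $-x_1/x_2$. The line $\ell=\{x_1+x_2+x_3=0\}$ then meets each $L_i$ at the point with coordinate $1$.

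Put $(k_1,k_2,k_3)=(3,3,4)$, and let $T=(\CC^*)^{10}$ have coordinates $t_{ij}$, where $1\leq j\leq k_i$. For $t\in T$, let $S_t$ be obtained from $\PP^2$ by successively blowing up the points with coordinates $t_{ij}$ on the strict transforms of the lines $L_i$. The surfaces $S_t$ form a smooth projective family over $T$. We write $o\in T$ for the identity.

The group $\Pic(S_t)$ has the usual orthogonal basis $h,e_{ij}$. The strict transform $B_i$ of $L_i$ has class $h-\sum_je_{ij}$, and $B=B_1+B_2+B_3$ is an anticanonical triangle. The matrix $Q=-(B_i\cdot B_j)$ is positive definite, with
\begin{equation}\label{eq:Q}
Q=\begin{pmatrix}2&-1&-1\\-1&2&-1\\-1&-1&3\end{pmatrix},\qquad
Q^{-1}=\frac13\begin{pmatrix}5&4&3\\4&5&3\\3&3&3\end{pmatrix}.
\end{equation}
The orthogonal complement of the $B_i$ is the lattice
\[
\Lambda=\Big\{dh-\sum_{i,j}m_{ij}e_{ij}\ \Big|\ \sum_jm_{ij}=d\text{ for }i=1,2,3\Big\},
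\]
of signature $(1,7)$. We write
\[
\cP=\{x\in\Lambda_\RR\mid x^2\geq0,\ x\cdot h\geq0\}
\]
for its closed positive cone, which is self-dual in $\Lambda_\RR$. For $x\in\Lambda$ with coefficients $m_{ij}$, set $\varphi_t(x)=\prod t_{ij}^{m_{ij}}$. This is the period point of $(S_t,B)$ in the sense of \cite{Looijenga81,GHK}: by Menelaus' theorem, the line bundle of class $x$ is trivial on $B$ if and only if $\varphi_t(x)=1$.

\subsection{The nef cones}
The next lemma is a special case of results in \cite{Looijenga81,Li}. We include the short proof.

\begin{lemma}\label{lem:special}
The closed cone of curves of $S_o$ is generated by finitely many curves. In particular, $\Nef(S_o)$ is rational polyhedral. A class $x=dh-\sum m_{ij}e_{ij}$ is nef on $S_o$ if and only if
\begin{equation}\label{eq:chamber}
m_{i1}\geq\dots\geq m_{ik_i}\geq0,\qquad x\cdot B_i\geq0\quad(i=1,2,3),\qquad d\geq m_{11}+m_{21}+m_{31}.
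\end{equation}
\end{lemma}

\begin{proof}
The surface $S_o$ contains irreducible curves of classes
\[
e_{ij}-e_{i,j+1},\qquad e_{ik_i},\qquad B_i,\qquad h-e_{11}-e_{21}-e_{31},
\]
the last being the strict transform of $\ell$. The inequalities \eqref{eq:chamber} say that $x$ is nonnegative on these curves. Assume that they hold, and put $m_{i,k_i+1}=0$. Then
\[
x=\Big(d-\sum_im_{i1}\Big)h+\sum_{i,j}(m_{ij}-m_{i,j+1})\Big(B_i+\sum_{l>j}e_{il}\Big).
\]
So $x$ is the sum of a nef class and an effective combination of the listed curves. It is therefore nonnegative on all other curves as well.
\end{proof}

\begin{lemma}\label{lem:round}
Suppose that $\ker\varphi_t$ contains no class of square $-2$. For $x\in\Lambda_\RR$, the following are equivalent: $x\in\cP$; $x$ is nef on $S_t$; $x$ is pseudoeffective on $S_t$.
\end{lemma}

\begin{proof}
Let $x\in\cP$, and let $N$ be an irreducible curve. If $N^2\geq0$, then $x\cdot N\geq0$ by the Hodge index theorem. If $N\subset B$, then $x\cdot N=0$. In the remaining cases, adjunction gives $(N^2,N\cdot B)=(-2,0)$ or $(-1,1)$.

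In the first case $N$ is disjoint from $B$, so its class lies in $\ker\varphi_t$. This is excluded. In the second case $N$ meets exactly one component $B_i$. Set
\[
N'=N+\sum_j(Q^{-1})_{ij}B_j.
\]
By \eqref{eq:Q}, the class $N'$ is effective and lies in $\Lambda_\QQ$, and $(N')^2=-1+(Q^{-1})_{ii}\geq0$. Hence $N'\in\cP$, and $x\cdot N=x\cdot N'\geq0$.

Thus every class in $\cP$ is nef. A pseudoeffective class in $\Lambda_\RR$ is then nonnegative on $\cP$, so it belongs to $\cP$ by self-duality.
\end{proof}

\subsection{A curve disjoint from the boundary}
Consider the class
\[
\gamma=12h-4\sum_je_{1j}-4\sum_je_{2j}-3\sum_je_{3j}\in\Lambda,\qquad\gamma^2=12.
\]
Since $3$ and $4$ are coprime, $T'=\{t\in T\mid\varphi_t(\gamma)=1\}$ is a subtorus of codimension one. The characters of $T$ that are trivial on $T'$ are the powers of $t\mapsto\varphi_t(\gamma)$. Hence
\begin{equation}\label{eq:kernel}
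\ker\varphi_t=\ZZ\gamma\quad\text{for very general }t\in T',
\end{equation}
and Lemma~\ref{lem:round} applies to these surfaces.

\begin{proposition}\label{prop:curve}
For every sufficiently divisible $k>0$ there are a Zariski open neighbourhood $T^\circ$ of $o$ in $T'$ and a family of smooth irreducible curves $\Gamma_t\subset S_t$, for $t\in T^\circ$, which have class $k\gamma$ and are disjoint from $B$.
\end{proposition}

\begin{proof}
For $t\in T'$ and $k\geq1$ there is an exact sequence
\[
0\longrightarrow\cO_{S_t}(K_{S_t}+k\gamma)\longrightarrow\cO_{S_t}(k\gamma)\longrightarrow\cO_B\longrightarrow0.
\]
We have $H^2(K_{S_t}+k\gamma)=0$ by Serre duality, because $\gamma\cdot h>0$. It follows that $h^2(k\gamma)=0$ and $h^1(k\gamma)\geq h^1(\cO_B)=1$. By Riemann--Roch,
\begin{equation}\label{eq:h0}
h^0(S_t,k\gamma)\geq6k^2+2.
\end{equation}
On $S_o$ the class $\gamma$ is nef and big, by Lemma~\ref{lem:special}. Kawamata--Viehweg vanishing gives $H^1(K_{S_o}+k\gamma)=0$. So equality holds in \eqref{eq:h0} at $t=o$, and the base locus of $|\gamma|$ on $S_o$ is disjoint from $B$.

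We claim that $\gamma$ is semiample on $S_o$. An irreducible curve in the base locus with $\gamma$-degree zero has negative square and is disjoint from $B$, so it is a $(-2)$-curve. These curves form a negative definite configuration. Contract them to rational double points. The line bundle $\gamma$ descends to the resulting projective surface \cite{Artin}, where it is ample on its base locus. The claim follows from the Zariski--Fujita theorem \cite[Remark 2.1.32]{Lazarsfeld}.

Choose $k$ such that $|k\gamma|$ is free on $S_o$. A general member $\Gamma_o$ is smooth, irreducible and disjoint from $B$. By \eqref{eq:h0} and semicontinuity, $h^0(S_t,k\gamma)$ is constant near $o$ in $T'$. Grauert's theorem extends the equation of $\Gamma_o$ over a neighbourhood of $o$, and the required properties hold after shrinking it.
\end{proof}

\section{The nef and movable cones under deformation}\label{sec:threefolds}
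\subsection{The construction}
Write $K=\QQ(\sqrt\delta)$, where $\delta>1$ is a squarefree integer. The lattice $\gamma^\perp\subset\Lambda$ is negative definite of rank $7$. By the Hasse--Minkowski theorem it represents $-12\delta$ over $\QQ$. Clearing denominators, we find $w\in\Lambda$ and an integer $r>0$ with $w\cdot\gamma=0$ and $w^2=-12\delta r^2$. Choose an integer $m>r\sqrt\delta$ and put
\[
H=m\gamma+w.
\]
Then $H$ lies in the interior of $\cP$, and $H-u\gamma\in\cP$ if and only if $u\leq m-r\sqrt\delta$. Fix $k>m$ as in Proposition~\ref{prop:curve}, and set
\[
\theta=\frac{m-r\sqrt\delta}{k}\in(0,1).
\]
This is an irrational element of $K$. For real numbers $a$ and $b$ with $b\geq0$, we have
\begin{equation}\label{eq:theta}
aH-bk\gamma\in\cP\quad\Longleftrightarrow\quad b\leq\theta a.
\end{equation}

For $t\in T^\circ$, the $\PP^1$-bundle $\PP(\cO\oplus\cO(H))$ over $S_t$ has disjoint sections $\Sigma_0$ and $\Sigma_\infty$, with normal bundles $-H$ and $H$. Let $Y_t$ be the blow-up of this bundle along the copy of $\Gamma_t$ in $\Sigma_\infty$. We use the following notation.
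\begin{itemize}
\item $p\colon Y_t\to S_t$ is the projection.
\item $E$ is the exceptional divisor, and $p^*\Gamma_t=E+E'$.
\item $Z_0$ and $Z_\infty$ are the strict transforms of $\Sigma_0$ and $\Sigma_\infty$. We identify both with $S_t$.
\item $\xi=Z_\infty+E$ is the pullback of $\Sigma_\infty$.
\end{itemize}
The divisor
\[
D_t=Z_0+Z_\infty+p^*B
\]
is anticanonical. It has simple normal crossings, since $\Gamma_t$ is smooth and disjoint from $B$. The nodes of $B$ give zero-dimensional strata. So the $(Y_t,D_t)$ form a family of log Calabi--Yau threefolds with maximal boundary.

Every class in $N^1(Y_t)_\RR$ is uniquely of the form $L=p^*M+a\xi-bE$. If $e$ is a fiber of $E\to\Gamma_t$, then
\begin{equation}\label{eq:restrictions}
L|_{Z_0}=M,\qquad L|_{Z_\infty}=M+aH-bk\gamma,\qquad L\cdot e=b.
\end{equation}

In dimension $n>3$ we replace $(Y_t,D_t)$ by its product with $(\PP^1)^{n-3}$, equipped with the toric boundary. We keep the same letters for the pullbacks of the divisors and classes above. In every dimension, the kernel of restriction to $Z_0$ is the rational plane $W$ spanned by $\xi$ and $E$. We put
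\[
F=\{a\xi-bE\mid0\leq b\leq\theta a\}\subset W.
\]
The boundary rays of $F$ are spanned by $\xi$ and $\xi-\theta E$.

\subsection{The special fiber}
\begin{proposition}\label{prop:special}
The cones $\Nef(Y_o)$ and $\Mov(Y_o)$ are rational polyhedral.
\end{proposition}

\begin{proof}
Taking the product with $\PP^1$ replaces each cone by its direct sum with a ray. We may therefore assume that $n=3$. The fiberwise action of $\CC^*$ on the $\PP^1$-bundle fixes $\Sigma_\infty$ pointwise, so it lifts to $Y_o$. Its fixed locus is the union of $Z_0$, $Z_\infty$ and the curve $E\cap E'$.

Every effective curve degenerates under this action to a sum of invariant curves. An irreducible invariant curve either lies in the fixed locus or is a component of a fiber of $p$. The components of fibers have finitely many classes. By Lemma~\ref{lem:special}, applied to $Z_0$ and $Z_\infty$, the cone of curves of $Y_o$ is finitely generated. This proves the assertion for the nef cone.

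By the same lemma, $S_o$ has finitely many irreducible curves $N_1,\dots,N_s$ of negative square. None of them is $\Gamma_o$, so
\[
\cD=\{Z_0,Z_\infty,E,E',p^*N_1,\dots,p^*N_s\}
\]
is a finite set of prime divisors. Every invariant prime divisor outside $\cD$ is the pullback of a nef curve on $S_o$. For $P\in\cD$, let $C_P$ be the rational polyhedral cone generated by $\cD\setminus\{P\}$ and $p^*\Nef(S_o)$. We claim that
\[
\Mov(Y_o)=\bigcap_{P\in\cD}C_P.
\]
Let $L$ be a line bundle whose linear system has no fixed divisor. Choose a $\CC^*$-linearization of $L$. Its space of sections is spanned by eigenvectors, so some eigenvector does not vanish along $P$. The divisor of this section is invariant, and it shows that $L\in C_P$. Taking closures gives one inclusion.

Conversely, let $x$ lie in all the cones $C_P$. For any prime divisor on $Y_o$, we can write $x$ as the sum of a nef class and an effective combination of members of $\cD$ other than that divisor. So $x\in\Mov(Y_o)$ by fact (c) of Section~\ref{sec:prelim}.
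\end{proof}

\subsection{A very general deformation}
\begin{proposition}\label{prop:face}
Let $t\in T^\circ$ be very general, and let $(Y,D)$ be a very general fiber of a deformation of $(Y_t,D_t)$ over a smooth germ, possibly the trivial one. Then
\[
\Nef(Y)\cap W=\Mov(Y)\cap W=F,
\]
and $F$ is a face of both cones.
\end{proposition}

\begin{proof}
We first work on $Y_t$. By \eqref{eq:kernel} and Lemma~\ref{lem:round}, the class $H$ is nef on $S_t$. Thus $\Sigma_\infty$ is an effective divisor with nef normal bundle, and $\xi$ is nef. Let $L=a\xi-bE\in F$. Since $0\leq b\leq a$, the expression
\[
L=bZ_\infty+(a-b)\xi
\]
shows that $L$ is nonnegative on every curve not contained in $Z_\infty$. Its restriction to $Z_\infty$ is nef by \eqref{eq:theta}, \eqref{eq:restrictions} and Lemma~\ref{lem:round}. Hence $F\subset\Nef(Y_t)$, and fact (a) gives $F\subset\Nef(Y)$.

Now let $L=a\xi-bE\in\Mov(Y)$. The curve $e\subset Y_t$ has normal bundle $\cO^{\oplus(n-2)}\oplus\cO(-1)$. This bundle is rigid and has no $H^1$, so $e$ deforms to every nearby fiber with the same normal bundle. Its deformations inside $Y$ are unobstructed and sweep out a divisor. By fact (b), we obtain $b\geq0$.

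The divisor $Z_\infty$ is a boundary component, so it deforms to a smooth prime divisor on $Y$. The restriction of $L$ to this divisor is pseudoeffective by (b). Applying (a) to the family of these divisors, we find that $aH-bk\gamma$ is pseudoeffective on $S_t$. By Lemma~\ref{lem:round} it lies in $\cP$, and \eqref{eq:theta} gives $b\leq\theta a$. We have proved
\[
F\subset\Nef(Y)\cap W\subset\Mov(Y)\cap W\subset F.
\]

Finally, $Z_0$ also deforms to a boundary component of $Y$. Restriction to this component has kernel $W$, and it maps both $\Nef(Y)$ and $\Mov(Y)$ into a pseudoeffective cone, which contains no line. So the intersection of either cone with $W$ is a face.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Proposition~\ref{prop:special}. Part (2) follows from Proposition~\ref{prop:face} and Lemma~\ref{lem:obstruction}.

For (3), let $\mu\colon Y'\to Y$ be birational. As $Y$ is smooth, the negativity lemma shows that a class on $Y'$ which is trivial on all contracted curves is a pullback. Hence $\mu^*\Nef(Y)$ is a face of $\Nef(Y')$, and so is $\mu^*F$. Lemma~\ref{lem:obstruction} applies again.
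\end{proof}

\section{Examples and applications}\label{sec:applications}
\begin{example}
The proofs use only that $H$ is an integral class in the interior of $\cP$, and that \eqref{eq:theta} holds for an irrational $\theta\in(0,1)$. For instance, we may take $n=3$ and
\[
H=6h-2\sum_je_{1j}-2\sum_je_{2j}-2e_{31}-2e_{32}-e_{33}-e_{34}.
\]
Then $(H-u\gamma)^2=2-12u+12u^2$, and $\theta=(3-\sqrt3)/(6k)$. The threefold has Picard number $13$. Since $\xi$ is nef and $\xi^3=H^2=2$, the irrational extremal class $\xi-\theta E=\theta Z_\infty+(1-\theta)\xi$ is big on a very general $Y_t$. This cannot happen on a Calabi--Yau threefold, where the movable cone is locally rational polyhedral inside the big cone \cite[Corollary 2.7]{Kawamata}.
\end{example}

\subsection{Weierstrass models}
Let $(Z,\Delta)$ be a log Calabi--Yau pair with maximal boundary such that $Z$ is rational. Let $s\in H^0(Z,\omega_Z^{-1})$ be an equation of $\Delta$. Consider the Weierstrass model
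\[
q\colon X=\{y^2z=x^3+s^6z^3\}\longrightarrow Z,
\]
where $x/z$ and $y/z$ take values in $\omega_Z^{-2}$ and $\omega_Z^{-3}$. Let $\sigma$ be its zero section, and let $A$ be the elliptic curve $y^2=x^3+1$. Each nonzero point $v=(x_0,y_0)$ of $A$ gives a section $\sigma_v=(x_0s^2:y_0s^3:1)$, which is disjoint from $\sigma$.

\begin{lemma}\label{lem:Weierstrass}
The variety $X$ is a normal Calabi--Yau variety with log canonical hypersurface singularities. We have $\Pic(X)=q^*\Pic(Z)\oplus\ZZ\sigma$, and
\begin{equation}\label{eq:nefX}
\Nef(X)=\{q^*M+c\sigma\mid c\geq0,\ M\in\Nef(Z),\ M+cK_Z\in\Nef(Z)\}.
\end{equation}
\end{lemma}

\begin{proof}
The singular locus $\{x=y=s=0\}$ of the hypersurface $X$ has codimension two, so $X$ is normal. Adjunction gives $\omega_X\cong\cO_X$. We have $q_*\cO_X=\cO_Z$ and $R^1q_*\cO_X=\omega_Z$. Since $Z$ is rational, the Leray spectral sequence gives the vanishing of $H^i(X,\cO_X)$ for $0<i<\dim X$.

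Over $Z\setminus\Delta$, dividing $x$ and $y$ by $s^2$ and $s^3$ identifies $X$ with $Z\times A$. Under this identification a generator of $\omega_X$ becomes a form with divisor $-\Delta\times A$. So $X$ has the same discrepancies as the log smooth pair $(Z\times A,\Delta\times A)$, and it is log canonical.

The fibers of $q$ are integral plane cubics. Line bundles of fiberwise degree zero, modulo pullbacks, therefore correspond to sections of the smooth locus of $q$. As $Z$ is rational, every rational map from $Z$ to $A$ is constant. Thus the only sections of $q$ are $\sigma$ and the $\sigma_v$, and the latter pass through the cusps of the fibers over $\Delta$. This determines $\Pic(X)$.

The class $q^*M+c\sigma$ has degree $c$ on a fiber. It restricts to $M$ on $\sigma_v$ and to $M+cK_Z$ on $\sigma$. So the conditions in \eqref{eq:nefX} are necessary. They are also sufficient: the first two give nonnegative degree on curves outside $\sigma$, and the third on curves inside $\sigma$.
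\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CY}]
Suppose first that $n\geq4$. Apply the construction fiberwise to the family of Theorem~\ref{thm:main} in dimension $n-1$, shrinking the base around $o$ so that the equation $s$ can be chosen in the family. By \eqref{eq:nefX}, the fiber over $o$ has a rational polyhedral nef cone. On a very general fiber, $q^*\Nef(Y_t)$ is the face $c=0$. So $q^*F$ is a face, and Lemma~\ref{lem:obstruction} applies.

For $n=3$, use the family $(S_t,B)$ over the whole torus $T$. The nef cone of the fiber over $o$ is rational polyhedral by Lemma~\ref{lem:special} and \eqref{eq:nefX}. Let $t\in T$ be very general, so that $\varphi_t$ is injective, and write $S=S_t$. By Lemma~\ref{lem:round}, the round cone $q^*\cP$ is a face of $\Nef(X)$. Hence $\Nef(X)$ is not polyhedral, and it remains to show that $\Aut(X)$ has finite image in $\GL(\Pic(X))$.

The divisor $B$ is the only member of $|-K_S|$, because its intersection matrix is negative definite. A subgroup of finite index in $\Aut(S)$ therefore preserves each $B_i$ and acts trivially on $\Pic^0(B)\cong\CC^*$. This subgroup preserves the injective homomorphism $\varphi_t$, so it acts trivially on $\Lambda$, and hence on $\Pic(S)$. Thus $\Aut(S)$ has finite image in $\GL(\Pic(S))$.

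Since $X$ is birational to $S\times A$, the rational map $X\dashrightarrow A$ is the Albanese map of a resolution. So an automorphism $g$ of $X$ sends a general $\sigma_v$ isomorphically onto some $\sigma_{v'}$. Restriction to any of these sections is the same surjection $\Pic(X)\to\Pic(S)$, with kernel $\ZZ\sigma$. It follows that $g^*$ fixes the effective class $\sigma$, and acts on $\Pic(X)/\ZZ\sigma$ as an automorphism of $S$ does.

For $g$ in a subgroup of finite index we therefore have
\[
g^*q^*M=q^*M+\lambda_g(M)\sigma,
\]
where $\lambda_g$ is linear and $\lambda_{g^{-1}}=-\lambda_g$. If $M$ is nef, then \eqref{eq:nefX} gives $\lambda_g(M)\geq0$ and $\lambda_{g^{-1}}(M)\geq0$. Hence $\lambda_g=0$, and this subgroup acts trivially on $\Pic(X)$.
\end{proof}

\subsection{Doubling along the boundary}
\begin{corollary}\label{cor:slc}
There is a flat family of projective semi-log canonical threefolds $X_t$ with hypersurface singularities, trivial dualizing sheaf, $h^1(\cO_{X_t})=h^2(\cO_{X_t})=0$ and constant Picard number, such that $\Nef(X_o)$ is rational polyhedral and $\Nef(X_t)$ is not of polyhedral type for very general $t$.
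\end{corollary}

\begin{proof}
Take $n=3$ in Theorem~\ref{thm:main}, and let $s$ be an equation of $D_t$. Let $\pi\colon X_t\to Y_t$ be the double cover $\{z^2=s^2\}$ inside the total space of $\omega_{Y_t}^{-1}$. It consists of two copies of $Y_t$ glued along $D_t$, so it is semi-log canonical. Its dualizing sheaf is trivial by adjunction. The vanishing follows from $\pi_*\cO_{X_t}=\cO_{Y_t}\oplus\omega_{Y_t}$.

The classes $H$ and $\gamma$ are linearly independent. By \eqref{eq:restrictions}, a class on $Y_t$ is therefore determined by its restriction to $D_t$. So a line bundle on $X_t$ has the same class on both components. Hence $\pi^*$ identifies $N^1(Y_t)_\QQ$ with $N^1(X_t)_\QQ$ and $\Nef(Y_t)$ with $\Nef(X_t)$. The result now follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
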